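# Oscillating and chaotic fluid limits for an overloaded link with trunk reservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunt and Kurtz showed that a large loss network has a fluid limit governed by a stochastic averaging principle. Under trunk reservation, the fixed points of that limit are used to approximate the acceptance probabilities. The approximation is asymptotically exact when one fixed point attracts every trajectory, and it has been open whether a unique fixed point must do so. We show that it need not, already for one link with three call types of sizes 2, 2 and 1. In our examples the unique fixed point repels, and the stationary distributions concentrate on periodic orbits. An acceptance probability predicted to be nearly 0 can be nearly 1/2. With more call types, every smooth flow on a closed manifold occurs, up to an arbitrarily small $C^1$ error and a change of time unit, on an attracting invariant manifold. In particular, the fluid limit of a single link can be chaotic.

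## 1 Introduction

In this paper we show that the fluid limit of a large loss system under *trunk reservation* need not settle down, even when the system has only one link and the limit has only one fixed point.

Calls of several types share the link. Each type needs a fixed number of circuits, and a call is admitted only if the number of free circuits is at least a threshold assigned to its type. This is the standard way to give priority in loss networks, and suitable thresholds are asymptotically optimal [11]. We let the capacity and the arrival rates grow in proportion, as in Kelly [14], with the thresholds held fixed.

Hunt and Kurtz [10] established a *functional weak law of large numbers* (FWLLN) in this regime. The free capacity moves much faster than the scaled numbers of calls, so the fluid limit is driven by the local steady state of the free capacity. Bean, Gibbens and Zachary [2, 3] used the fixed points of these dynamics to study the stationary behavior, and found a link with two stable fixed points. For networks without controls, Zachary [19] proved that all trajectories converge to a single fixed point. Zachary and Ziedins [20] survey the theory.

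This work leaves a basic question open for controlled networks. Must the trajectories converge and, in particular, must a unique fixed point attract all of them? A positive answer would justify the fixed-point approximation whenever it is unambiguous. We know of no earlier trunk-reservation system whose fluid limit fails to converge. Multiple equilibria occur in mean-field loss networks [1], and periodic limits occur in certain systems with queues [15, 17], but those models have quite different mechanisms.

We answer the question negatively. Theorem 2 gives links with three call types whose unique fixed point repels. Three is the smallest possible number of types. Theorem 3 shows that the stationary distributions avoid the fixed point. Theorem 4 shows that, with more types, there is essentially no restriction on the dynamics.

For applications, the main consequence is Corollary 1. The fixed-point equations can have a unique solution that is wrong by nearly 1/2 in an acceptance probability, however large the link is.

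The constructions add a third time scale. When almost all calls have sizes divisible by $L$, the free capacity modulo $L$ changes rarely. This residue decides which thresholds are effective, and a small stream of other calls can steer it. The remaining tools are known. We use aggregation of nearly decomposable chains [5] and a Poisson-equation corrector of the kind used for multiscale central limit theorems [12]; see [8] for such a theorem for a single link. That noise keeps a process away from repelling orbits is familiar from stochastic approximation [4]. The strategy of realizing a dense family of vector fields and then appealing to persistence comes from Poláčik [16] and Vakulenko [18].

The rest of the paper runs as follows. We define the model in §2 and review its fluid limit in §3. The main results are stated in §4 and proved in §§5–7. Two supporting lemmas are proved in §8, and §9 concludes.

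## 2 Preliminaries

### 2.1 Notation

Let $\mathbb N\equiv\{0,1,\dots\}$, let $e_r$ be the $r$th unit vector, and let $\Rightarrow$ denote convergence in distribution. For a law $\pi$ on $\mathbb N$, write $\pi(g)\equiv\sum_m\pi(m)g(m)$. For $\gamma>0$, let $\mathcal B_\gamma$ be the Banach space of functions on $\mathbb N$ with $\sup_m|g(m)|e^{-\gamma m}<\infty$. A zero of a vector field is a *source* if all eigenvalues of the linearization have positive real part.

### 2.2 A Sequence of Overloaded Links

A *link* is specified by a positive integer $C$ and finitely many call types. Type $r$ has an integer size $A_r\ge1$, an integer threshold $k_r\ge A_r$, and rates $\nu_r,\mu_r>0$.

System $N$ has $NC$ circuits, and type-$r$ calls arrive in a Poisson process with rate $N\nu_r$. Such a call is accepted if at least $k_r$ circuits are free, and is lost otherwise. Thus $k_r-A_r$ is its trunk reservation parameter. An accepted call holds $A_r$ circuits for an exponential time with rate $\mu_r$. All arrival processes and holding times are independent.

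Let $NX^N_r(t)$ be the number of type-$r$ calls in progress and $M^N(t)$ the number of free circuits. The finite Markov chain $X^N$ can reach the empty state from every state, so it has a unique stationary distribution. Let $X^N(\infty)$ have that distribution, and let $P_r^N$ be the stationary acceptance probability of type $r$. By Little's law,
$$\nu_rP^N_r=\mu_rE[X^N_r(\infty)].\tag{1}$$

All our links satisfy two assumptions.

**Assumption 1** (overload). $\sum_rA_r\nu_r>C\max_r\mu_r$.

**Assumption 2** (a unit size). Some type has $A_r=1$.

### 2.3 The Free Capacity in the Fast Time Scale

Let $\mathbb S\equiv\{x\ge0:\sum_rA_rx_r=C\}$. For $x\in\mathbb S$, the *fast process* is the Markov chain on $\mathbb N$ with generator
$$Q_xg(m)\equiv\sum_r\nu_r1_{\{m\ge k_r\}}[g(m-A_r)-g(m)]+\sum_r\mu_rx_r[g(m+A_r)-g(m)].\tag{2}$$

Every generator on $\mathbb N$ in this paper has bounded jumps and rates that do not depend on $m$ for large $m$. It is therefore a bounded operator on $\mathcal B_\gamma$. We call it *stable* if its mean drift is negative for large $m$ and some state can be reached from every state.

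The generator $Q_x$ is stable. Assumption 1 gives the negative drift. If $A_r=1$, then $k_r-1$ can be reached from every state.

The next two lemmas are proved in §8. In both, $p$ ranges over a compact subset $\mathcal P$ of a Euclidean space, and the generators are affine in $p$.

**Lemma 1** (smoothness). *Let $Q_p$ be stable for all $p\in\mathcal P$, and let $\gamma>0$ be small. Then $Q_p$ has a unique stationary law $\pi_p$, and there is a bounded operator $T_p$ on $\mathcal B_\gamma$ with $Q_pT_pg=\pi_p(g)-g$. Both $\pi_p\in\mathcal B_\gamma^*$ and $T_p$ extend analytically to a neighborhood of $\mathcal P$.*

**Lemma 2** (a slowly changing residue). *Let $Q^0_p$ preserve $m$ modulo $L$ and be stable on each residue class $j$, with stationary law $\pi^j_p$ there. Let $Q^1_p$ be another generator. Suppose that the generator on $\mathbb Z/L\mathbb Z$ with entries $\pi_p^j(Q_p^11_{\{m\equiv j'\}})$ is irreducible, with stationary law $w_p$.*

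*Then, for small $\epsilon>0$, the generator $Q^0_p+\epsilon Q^1_p$ has a unique stationary law $\pi_{p,\epsilon}$. For bounded $g$, the function $\pi_{p,\epsilon}(g)$ extends analytically to a neighborhood of $\mathcal P\times\{0\}$, and*
$$\pi_{p,0}(g)=\sum_jw_p(j)\,\pi^j_p(g).$$

## 3 The Fluid Limit

### 3.1 The FWLLN

Let $\pi_x$ be the stationary law of $Q_x$, and put
$$P_r(x)\equiv\pi_x([k_r,\infty))>0,\qquad F_r(x)\equiv\nu_rP_r(x)-\mu_rx_r.\tag{3}$$
By Lemma 1, $F$ is analytic near $\mathbb S$. Applying stationarity to $g(m)=m$ gives $\sum_rA_rF_r=0$. Also $F_r>0$ when $x_r=0$. Hence $\mathbb S$ is forward invariant for $\dot x=F(x)$.

The following is the form that the theorem of Hunt and Kurtz takes in our setting; see also [3].

**Theorem 1** (FWLLN [10]). *If $X^N(0)\to x(0)$, then $X^N\Rightarrow x$ uniformly on bounded intervals. The limit obeys $\dot x_r=\nu_r-\mu_rx_r$ until it reaches $\mathbb S$, which takes a bounded time. Thereafter it stays in $\mathbb S$ and solves $\dot x=F(x)$.*

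In [10] the averaging measure may also put mass at $m=\infty$. Under Assumption 1 such mass would make $\sum_rA_rx_r$ increase, so on $\mathbb S$ it is absent for almost all $t$.

### 3.2 Fixed Points

Since $\mathbb S$ is compact, convex and forward invariant, it contains a *fixed point*, that is, a zero $x^*$ of $F$. The *fixed-point approximation* is $P_r^N\approx P_r(x^*)$. It is exact as $N\to\infty$ if $x^*$ attracts all trajectories [3].

We shall use one more elementary fact. On a fixed point or periodic orbit,
$$x_r(t)=\int_0^\infty\nu_rP_r(x(t-s))e^{-\mu_rs}\,ds\in(0,\nu_r/\mu_r].\tag{4}$$

## 4 The Main Results

### 4.1 A Link with Three Call Types

Let $C=2$, $\nu\equiv\nu_1+\nu_2$ and $1<\mu<\nu$. Consider the following link, where $K\ge2$ is an integer.

| type | size | threshold | arrival rate | departure rate |
|---|---|---|---|---|
| 1 | 2 | 2 | $\nu_1$ | 1 |
| 2 | 2 | 3 | $\nu_2$ | $\mu$ |
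| 3 | 1 | $2K$ | $\epsilon$ | 1 |

Assumptions 1 and 2 hold.

**Theorem 2** (oscillation). *For all such $\nu_1,\nu_2,\mu$ there is a $K_0$ with the following property. If $K\ge K_0$ and $\epsilon>0$ is small enough, depending on $K$, then:*

*(i) the fluid limit has exactly one fixed point $x^*$, and it is a source;*

*(ii) the $\omega$-limit set of every other trajectory in $\mathbb S$ is a periodic orbit.*

*For $\nu_1=100$, $\nu_2=9900$ and $\mu=101$, one can take $K_0=2$.*

With $K=2$, the trunk reservation parameters are just 0, 1 and 3.

The mechanism is as follows. Types 1 and 2 are treated alike when the free capacity is odd, while type 1 is favored when it is even. More of the short type-2 calls means that circuits are released faster, so more type-3 calls get in. They get in more easily from even states, which makes odd states more common and favors type 2 further. This positive feedback is undone only when the extra type-3 calls leave, and the delay produces the oscillation.

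**Remark 1** (minimality). With two types, $\mathbb S$ is a segment, so a unique fixed point attracts every trajectory. Unequal sizes are also needed. If all $A_r=1$, then each $P_r$ is a nondecreasing function of $u\equiv\sum_r\mu_rx_r$, and $\sum_r\nu_rP_r=u$. Two trajectories then satisfy
$$\frac{d}{dt}\sum_r|x_r-x_r'|\le|u-u'|-\sum_r\mu_r|x_r-x'_r|\le0,$$
so no fixed point can repel.

### 4.2 The Stationary Distributions

A repelling fixed point is still invariant, so the FWLLN alone does not prevent $X^N(\infty)$ from concentrating there. The next theorem excludes this. Divergences are taken within the plane of $\mathbb S$.

**Theorem 3** (stationary limits). *In the setting of Theorem 2, let $\varpi$ be any subsequential limit of the laws of $X^N(\infty)$. Then $\varpi$ is invariant for the fluid limit and is carried by periodic orbits. In particular, $\varpi(\{x^*\})=0$. Moreover,*
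$$\int\operatorname{div}F\,d\varpi\le0,\tag{5}$$
*and $P^N_r\to\int P_r\,d\varpi$ along the subsequence.*

**Corollary 1** (failure of the fixed-point approximation). *For every $\eta>0$ there is a link as in §4.1, with a unique fixed point $x^*$, such that*
$$P_1(x^*)<\eta\qquad\text{and}\qquad\liminf_{N\to\infty}P_1^N>\tfrac12-\eta.$$

### 4.3 Links with Many Call Types

**Theorem 4** (universality). *Let $G$ be a smooth vector field on a compact manifold $\mathcal M$ without boundary, and let $\mathcal U$ be a $C^1$ neighborhood of $G$. There is a link satisfying Assumptions 1 and 2, with $\mu_r=1$ for all $r$, that has the following property.*

*The flow of $F$ has an asymptotically stable invariant $C^1$ manifold $\mathcal N\subset\mathbb S$. A $C^1$ diffeomorphism $\mathcal N\to\mathcal M$ carries $F$ to $\tau\tilde G$ for some $\tau>0$ and $\tilde G\in\mathcal U$.*

**Corollary 2** (chaos). *The fluid limit of a single link can have an attractor with positive topological entropy and infinitely many periodic orbits.*

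*Proof.* Let $G$ generate the geodesic flow of a compact hyperbolic surface. This Anosov flow is structurally stable, and the two properties hold for it and for all $C^1$-nearby flows [13]. ∎

## 5 Proof of Theorem 2

We first compute the limit of the vector field as $\epsilon\to0$, and then analyze its zero.

### 5.1 A Change of Variables

On $\mathbb S$ we use the affine coordinates
$$\rho\equiv(x_1+\mu x_2)/\nu,\qquad v\equiv x_3/\epsilon.$$
Put $\alpha\equiv\nu_1/\nu$, $\bar\rho\equiv\mu/\nu<1$ and $b\equiv(\mu-1)\alpha$. Eliminating $x_2$ through $2x_1+2x_2+x_3=2$ turns $\dot x=F(x)$ into
$$\dot\rho=\bar\rho-\rho-bP_1-\tfrac12\epsilon\bar\rho P_3,\qquad\dot v=P_3-v.\tag{6}$$
For $\epsilon\le1$, it follows from (4) that all fixed points and periodic orbits lie in the rectangle
$$\mathcal R\equiv[1/(2\nu),\bar\rho]\times[0,1].$$

### 5.2 Averaging over the Parity

The generator (2) equals $Q^0_\rho+\epsilon Q^1_v$. Here $Q^0_\rho$ contains the jumps of size 2. The generator $Q^1_v$ moves up by 1 at rate $v$ and down by 1 at rate $1_{\{m\ge2K\}}$.

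Under $Q^0_\rho$, the level $\ell\equiv\lfloor m/2\rfloor$ is a birth-and-death process with birth rate $\nu\rho$. When $m$ is odd, its death rate is $\nu$ at every $\ell\ge1$. When $m$ is even, the death rate at $\ell=1$ is $\nu_1$ instead. Hence, for $i\ge1$,
$$\pi^{\rm odd}(\ell\ge i)=\rho^i,\qquad\pi^{\rm even}(\ell\ge i)=c\rho^i,\qquad c\equiv c(\rho)\equiv\frac1{\alpha+(1-\alpha)\rho}.$$
Note that $1<c<1/\alpha$, $c'<0$ and $\rho c<1$.

The averaged parity leaves the odd class at rate $v+\rho^K$ and the even class at rate $v+c\rho^K$. With $s\equiv v/\rho^K$, the odd class therefore has probability $(s+c)/(2s+1+c)$. By Lemma 2, as $\epsilon\to0$,
$$P_1\to\rho\sigma,\qquad P_3\to\rho^K\sigma\qquad\text{in }C^1(\mathcal R),\qquad\text{where }\ \sigma\equiv\frac{(1+c)s+2c}{2s+1+c}\in[1,c].\tag{7}$$
So the field (6) converges in $C^1(\mathcal R)$ to the field $F^0$ given by
$$\dot\rho=\bar\rho-\rho-b\rho\sigma,\qquad\dot v=\rho^K\sigma-v.$$

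The partial derivatives of $\sigma(s,c)$ are
$$\sigma_s=\frac{(c-1)^2}{(2s+1+c)^2},\qquad\sigma_c=\frac{2(s+1)^2}{(2s+1+c)^2}.$$
Consequently,
$$\operatorname{div}F^0=-2-b\sigma+bKs\sigma_s+\sigma_s-b\rho\sigma_cc'\ \ge\ -2-b\sigma+bKs\sigma_s.\tag{8}$$

### 5.3 The Fixed Point

The equation $\dot v=0$ says $\sigma=s$, which simplifies to $s=\sqrt c$. The equation $\dot\rho=0$ then becomes
$$\rho+b\rho\sqrt{c(\rho)}=\bar\rho.\tag{9}$$
The left side has positive derivative. It is below $\bar\rho$ at $\rho=1/\nu$, because $\alpha\sqrt c<1$, and it exceeds $\bar\rho$ at $\rho=\bar\rho$. Thus $F^0$ has exactly one zero in $\mathcal R$. That zero is interior, and its first coordinate $\rho^*$ does not depend on $K$.

Put $q\equiv\sqrt{c(\rho^*)}>1$ and $\kappa\equiv(q-1)^2/(q+1)^2\in(0,1)$. At the zero, $s=\sigma=q$ and $\sigma_s=\kappa$, so $\partial\dot v/\partial v=\kappa-1$.

The Jacobian determinant is $\partial\dot v/\partial v$ times the derivative of $\dot\rho$ along the curve $\dot v=0$. It therefore equals $1-\kappa$ times the derivative of the left side of (9), and is positive. By (8), the trace is positive whenever
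$$bq(K\kappa-1)>2.\tag{10}$$
This holds for all large $K$.

In the numerical example, $\alpha=0.01$, $b=1$ and $\bar\rho=0.0101$. From $\rho^*\le\bar\rho$ we get $q>7$. Then (9) gives $\rho^*<0.0013$, and hence $q>9$ and $\kappa>0.64$. For every $K\ge2$, the left side of (10) exceeds $9\times0.28>2$.

Under (10), the zero of $F^0$ is a source. By $C^1$ convergence, for small $\epsilon$ the field (6) also has exactly one zero in $\mathcal R$, and it is a source. The link has a fixed point, and all its fixed points lie in $\mathcal R$. This proves (i).

A source cannot belong to the $\omega$-limit set of another trajectory. Since $\mathbb S$ is a compact, forward-invariant planar set, (ii) follows from the Poincaré–Bendixson theorem. ∎

## 6 Proof of Theorem 3 and Corollary 1

We expand the generator $\mathcal A$ of system $N$ to second order around the fluid dynamics. The first-order term yields invariance. The second-order term, which includes the fluctuations of the fast process, rules out mass on repelling orbits.

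Throughout this section the system is stationary, and we omit the superscript $N$. Constants in $O(\cdot)$ may depend on the link and on the test function, but not on $N$ or the state.

### 6.1 A Corrected Process

For small $\gamma'>0$, Assumption 1 gives $\mathcal Ae^{\gamma'M}\le N(c_1-c_2e^{\gamma'M})$ with constants $c_1,c_2>0$. Hence $\sup_NEe^{\gamma'M}<\infty$. Fix $\gamma>0$ small enough that Lemma 1 applies and
$$\sup_NE\,\Theta^4<\infty,\qquad\Theta\equiv e^{\gamma M}.\tag{11}$$

Let $Y\equiv X+\frac{M}{2N}e_1\in\mathbb S$. By (11), $Y$ has the same limit laws as $X$. Put $d_r\equiv e_r-\frac12A_re_1$, so that $d_1=0$. A type-$r$ acceptance moves $Y$ by $d_r/N$, and a type-$r$ departure moves it by $-d_r/N$. Thus
$$\mathcal AY=a(Y,M),\qquad a(y,m)\equiv\sum_rd_r\big(\nu_r1_{\{m\ge k_r\}}-\mu_ry_r\big).$$
Since $\sum_rA_rF_r=0$, we have $\pi_y(a(y,\cdot))=F(y)$.

Define
$$H(y,\cdot)\equiv T_ya(y,\cdot),\qquad Z\equiv Y+H(Y,M)/N.$$
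By Lemma 1, $Q_yH=F(y)-a$, and both $H$ and its $y$-derivatives are $O(e^{\gamma m})$. For a symmetric bilinear form $B$, write $B[u]\equiv B(u,u)$ and
$$\begin{aligned}\Gamma_B(y,m)\equiv{}&\tfrac12\sum_r\nu_r1_{\{m\ge k_r\}}B\big[d_r+H(y,m-A_r)-H(y,m)\big]\\&+\tfrac12\sum_r\mu_ry_rB\big[-d_r+H(y,m+A_r)-H(y,m)\big].\end{aligned}$$

**Lemma 3** (second-order expansion). *Let $f$ be smooth on the plane of $\mathbb S$ and constant outside a compact set. Put $e_f\equiv|\nabla f|+|(\nabla^2f)F|$. Then*
$$N\mathcal A[f(Z)]=N\nabla f(Y)\cdot F(Y)+\Gamma_{\nabla^2f(Y)}(Y,M)+O(\Theta^2e_f(Y))+O(\Theta^4/N).\tag{12}$$

*Proof.* The transition rates divided by $N$ differ from those of $Q_Y$ by $O(\Theta/N)$. The jumps of $NZ$ are $O(\Theta)$, and they differ by $O(\Theta/N)$ from the vectors appearing in $\Gamma_B$. In particular,
$$\mathcal AZ=a+Q_YH+O(\Theta^2/N)=F(Y)+O(\Theta^2/N).$$
Taylor's formula at $Z$ gives
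$$N\mathcal A[f(Z)]=N\nabla f(Z)\cdot\mathcal AZ+\Gamma_{\nabla^2f(Y)}(Y,M)+O(\Theta^3/N).$$
Now substitute $\nabla f(Z)=\nabla f(Y)+\nabla^2f(Y)H/N+O(\Theta^2/N^2)$. ∎

### 6.2 Invariance

Let $\varphi_t$ be the flow of $F$. Divide (12) by $N$, take expectations and use $E\mathcal A[f(Z)]=0$. Along the subsequence we obtain
$$\int\nabla f\cdot F\,d\varpi=0\quad\text{for all smooth }f.\tag{13}$$
Applying (13) to $f\circ\varphi_t$ shows that $\varpi$ is invariant. By Poincaré recurrence and Theorem 2, $\varpi$ is carried by $x^*$ and the periodic orbits.

Equation (13) also gives $\int F_r\,d\varpi=0$. Together with (1), this yields $P_r^N\to\int P_r\,d\varpi$.

### 6.3 Repelling Orbits

**Lemma 4** (no mass on repellers). *Let $\mathcal O$ be either $\{x^*\}$ or a periodic orbit on which $\operatorname{div}F$ has positive time average. Then $\varpi(\mathcal O)=0$.*

*Proof.* Let $D(y)$ be the squared distance from $y$ to $\mathcal O$, which is smooth near $\mathcal O$. In both cases $\mathcal O$ is exponentially attracting in reversed time. For a periodic orbit, this is because the nontrivial Floquet multiplier is the exponential of the integrated divergence. So there is a $t_0>0$ with $D(\varphi_{-t_0}y)\le D(y)/2$ near $\mathcal O$.

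On a small neighborhood of $\mathcal O$, define
$$J(y)\equiv\int_0^{t_0}D(\varphi_{-t}y)\,dt.$$
Then $J$ is comparable to $D$, and $\nabla J\cdot F=D-D\circ\varphi_{-t_0}\ge D/2$. On $\mathcal O$, the gradient of $J$ vanishes. Its Hessian there is positive semidefinite, with kernel equal to the tangent space of $\mathcal O$.

Take a small $\delta>0$ and a smooth function $\chi$ with $\chi'>0$ on $[0,\delta)$ and $\chi'=0$ on $[\delta,\infty)$. Let $f\equiv\chi(J)$, extended by a constant. Then $\nabla f\cdot F\ge0$ everywhere, with strict inequality on $\{0<J<\delta\}$. By (13), that set has $\varpi$-measure zero.

Write $\nabla^2f(y)=B^+_y-B^-_y$ in terms of its positive and negative parts. The continuous functions $e_f$ and $\|B^-_y\|$ vanish on $\mathcal O$ and off $\{J<\delta\}$. Hence they vanish $\varpi$-almost everywhere. By (11) and the Cauchy–Schwarz inequality,
$$E\big[\Theta^2\big(e_f(Y)+\|B^-_Y\|\big)\big]\to0.$$
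Take expectations in (12) and drop the nonnegative first term on the right. This gives
$$\limsup E\,\Gamma_{B^+_Y}(Y,M)\le0.\tag{14}$$

Departures of types 1 and 2 both move $m$ to $m+2$, so their jump vectors in $\Gamma$ differ by exactly $d_2$. For positive semidefinite $B$ we have $B[u]+B[u-d_2]\ge\frac12B[d_2]$. Therefore, for all $m$,
$$\Gamma_{B^+_y}(y,m)\ge\tfrac14\min(y_1,\mu y_2)\,B^+_y[d_2].$$
By (14), the right side vanishes $\varpi$-almost everywhere.

On $\mathcal O$ we have $y_1,y_2>0$ by (4). Also $B^+_y[d_2]>0$ unless $d_2$ is tangent to $\mathcal O$ at $y$. This settles the case $\mathcal O=\{x^*\}$.

A periodic orbit cannot be everywhere tangent to one direction, so $B^+_y[d_2]>0$ on an arc of it. The restriction of $\varpi$ to $\mathcal O$ is a multiple of the occupation measure, which charges every arc. The multiple must therefore be zero. ∎

Periodic orbits with positive mean divergence are isolated, so there are at most countably many. Lemma 4 shows that $\varpi$-almost every point lies on a periodic orbit with nonpositive mean divergence. The ergodic theorem gives (5), and Theorem 3 is proved. ∎

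### 6.4 Proof of Corollary 1

Take $\nu_1=1/2$, and fix $\mu$, $\nu$ and $K\ge K_0$. Here $o(1)$ refers to $\epsilon\to0$ and is uniform over the limit laws $\varpi$.

Since $\rho c<1$, equation (7) gives
$$P_1(x^*)=\rho^*\sqrt{c(\rho^*)}+o(1)\le\sqrt{\mu/\nu}+o(1).\tag{15}$$

We need three estimates for $\varpi$, each valid for small $\epsilon$.

First, $b\sigma\le b/\alpha=\mu-1$. So (5) and (8) give
$$\int s\sigma_s\,d\varpi\le\frac{\mu+2}{bK}.$$

Second, $\dot v/v$ averages to zero on each periodic orbit, so $\int(P_3/v)\,d\varpi=1$. By (7), $P_3\ge\rho^K/2$ on $\mathcal R$. Hence
$$\int s^{-1}\,d\varpi\le2.$$

Third, (4) gives $x_1\le1/2$ and $x_3\le\epsilon$ on periodic orbits. There we have $\nu\rho\ge\mu/2$, and so
$$\rho c\ge\frac{\nu\rho}{\nu_1+\nu\rho}\ge\frac{\mu}{1+\mu}.$$

Direct calculation shows that
$$\sigma=\frac{1+c}2-\frac{c-1}2\sqrt{\sigma_s},\qquad\text{and}\qquad\frac{c-1}{2}\le\frac1{2\alpha}=\nu.$$
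Write $\sqrt{\sigma_s}=\sqrt{s\sigma_s}\,\sqrt{1/s}$ and apply the Cauchy–Schwarz inequality. With (7) and the three estimates, we get
$$\int P_1\,d\varpi\ \ge\ \frac{\mu}{2(1+\mu)}-\nu\sqrt{\frac{2(\mu+2)}{bK}}-o(1).\tag{16}$$
Choose $\mu$ large, then $\nu$ large, then $K$ large, and finally $\epsilon$ small. The corollary follows from (15), (16) and Theorem 3. ∎

## 7 Proof of Theorem 4

The proof has three steps. We first realize $G$ in an auxiliary system of differential equations. We then build links in which the residue of the free capacity performs a random walk on a long cycle. Finally, we show that the fluid limits of these links converge to the auxiliary system.

### 7.1 Persistence

Embed $\mathcal M$ in some $\mathbb R^d$, and let $\Pi$ be the nearest-point projection from a tubular neighborhood onto $\mathcal M$. We may assume that $\mathcal U$ is open and bounded. Choose $\tau>0$ so small that the time-$t$ map of every field in $\tau\mathcal U$ has derivative of norm at most $e^{|t|/4}$.

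Consider a smooth vector field whose variables include $z\in\mathbb R^d$. We call it *good* if it has a compact invariant $C^1$ manifold $\mathcal N$ with two properties:

- The map $\Pi(z)$ is a diffeomorphism $\mathcal N\to\mathcal M$ that carries the field to a member of $\tau\mathcal U$.
- The linearized flow contracts the normal bundle of $\mathcal N$ at an exponential rate greater than $1/2$.

Such a manifold is normally hyperbolic and asymptotically stable. We use three facts.

**(P1)** Every sufficiently $C^1$-small perturbation of a good field is good. This is the persistence theorem [7, 9]: a compact normally attracting invariant manifold survives such a perturbation, moves only slightly in $C^1$, and keeps strict bounds on its rates.

**(P2)** A good field remains good if we append a variable $w$ with $\dot w=g-w$, where $g$ is a smooth function of the old variables. The new manifold is the graph of $\int_0^\infty e^{-t}g\circ\varphi_{-t}\,dt$ over $\mathcal N$. This function is $C^1$ by the choice of $\tau$, and the new normal direction contracts at rate 1.

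**(P3)** Suppose that a field has an invariant affine subspace on which it is good. Suppose also that, along $\mathcal N$, the directions transverse to the subspace contract at a rate greater than $1/2$. Then the field is good, because its normal linearization is block triangular.

### 7.2 An Auxiliary System

Let $V:\mathbb R\to\mathbb R^d$ be smooth and 1-periodic. Let $\phi:[0,1]\to\mathbb R^d$ be smooth and vanish near the endpoints. Fix $\Lambda>\max_i\|\phi_i'\|_\infty$.

For $z\in\mathbb R^d$, $\zeta\in\mathbb R$ and $\xi>0$, put
$$\Delta\equiv\frac{1+\xi}2,\qquad B(\theta)\equiv\frac{V(\theta)\cdot z-\zeta\theta}{\Delta},\qquad\psi(\theta)\equiv\frac1\Omega\int_\theta^{\theta+1}e^{B(\theta)-B(t)}\,dt.\tag{17}$$
The constant $\Omega$ is chosen to make the 1-periodic function $\psi$ a probability density on $[0,1]$. With integrals taken over $\theta\in[0,1]$, the auxiliary system is
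$$\begin{aligned}\dot z&=\int\phi\,\psi-z,&\qquad\dot y_0&=\Lambda\int(3+\theta)\psi-y_0,\\ \dot\zeta&=\int(V'\cdot z)\,\psi-\zeta,&\qquad\dot\xi&=1-\xi.\end{aligned}\tag{18}$$

**Lemma 5** (realization). *For suitable $V$ and $\phi$, the system (18) is good, and its manifold lies in $\{\zeta=0,\ \xi=1\}$.*

*Proof.* The field $G_0(z)\equiv\tau G(\Pi z)-(z-\Pi z)$ is good, since the distance to $\mathcal M$ decays exactly like $e^{-t}$. Choose a polynomial map $\Phi$ that is $C^1$-close to $z+G_0(z)$ on a compact neighborhood of $\mathcal M$. By (P1), we can arrange that $\Phi(z)-z$ is good.

For $\omega>0$, expand
$$\Phi\Big(\frac{e^{\omega z_1}-1}\omega,\dots,\frac{e^{\omega z_d}-1}\omega\Big)=\sum_{k\in I}c_k(\omega)e^{\omega k\cdot z},$$
where the finite set $I\subset\mathbb N^d$ does not depend on $\omega$. Fix disjoint intervals $I_k\subset(0,1)$ for $k\in I$, and a smooth 1-periodic curve $U$ that equals $k$ on $I_k$. Let $V\equiv\omega U$. Let $\phi$ be supported in $\bigcup_kI_k$, with $\int_{I_k}\phi=c_k(\omega)$.

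On $\{\zeta=0,\ \xi=1\}$, the density $\psi$ is proportional to $e^{V\cdot z}$. Hence, as $\omega\to0$,
$$\int\phi\,\psi=\frac{\sum_kc_k(\omega)e^{\omega k\cdot z}}{\int e^{\omega U\cdot z}}\longrightarrow\Phi(z)$$
in $C^1$ on compact sets. For small $\omega$, (P1) and (P2) show that the equations for $(z,y_0)$ on this subspace are good.

Differentiating (17) gives $\psi'=B'\psi+(e^{\zeta/\Delta}-1)/\Omega$. Integrating over a period shows that the third equation of (18) is
$$\dot\zeta=-\Delta\,(e^{\zeta/\Delta}-1)/\Omega.$$
So the subspace is invariant, and its transverse rates are $1/\Omega$ and $1$. On the subspace, $\Omega=\int e^{V\cdot z}\int e^{-V\cdot z}$, which tends to 1 uniformly on compact sets as $\omega\to0$. Now apply (P3). ∎

Fix these $V$, $\phi$ and $\Lambda$. Put $\phi_0\equiv0$ and $y_i\equiv y_0+z_i$ for $1\le i\le d$. Then
$$\dot y_i=\int\big(\Lambda(3+\theta)+\phi_i\big)\psi-y_i,\qquad0\le i\le d.\tag{19}$$
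The integrand is positive, so every $y_i$ is positive on the manifold of Lemma 5. We work on a compact neighborhood of that manifold on which $y\equiv(y_0,\dots,y_d)$ and $\xi$ are positive.

### 7.3 Construction of the Links

Let $\lambda$ be a nondecreasing, eventually constant function on $\mathbb N$ that vanishes for $m<A$. It can be written as $\sum_r\nu_r1_{\{m\ge k_r\}}$ with $k_r\ge A$. We may therefore specify all the types of size $A$ by giving their total acceptance rate $\lambda(m)$.

Set all $\mu_r=1$. The total amount $x_{[A]}$ of calls of size $A$ then satisfies
$$\dot x_{[A]}=\pi_x(\lambda)-x_{[A]},\tag{20}$$
and $Q_x$ depends only on these totals.

Let $n$ be a large integer, and put
$$C\equiv L\equiv n^2,\qquad h\equiv d+3,\qquad a_i\equiv i+3\quad(0\le i\le d).$$
Write $m=\ell L+j$ with $0\le j<L$, and set $\theta\equiv j/L$. The link is as follows.

| size | acceptance rate | total amount |
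|---|---|---|
| $L$ | $2\cdot1_{\{\ell\ge1\}}$ | $x_{[L]}$ |
| $a_iL$, $\ 0\le i\le d$ | $\lambda_i/n$ | $y_i/n$ |
| $L-1$ | $\epsilon\lambda^+$ | $\epsilon u^+$ |
| $1$ | $\epsilon\lambda^-$ | $\epsilon u^-$ |

Here
$$\lambda_i\equiv2^{h+1}\Big[\big(\Lambda(1+\theta)+\phi_i(\theta)\big)1_{\{\ell=h\}}+2\Lambda1_{\{\ell>h\}}\Big],\qquad\lambda^\pm\equiv n1_{\{\ell\ge1\}}+g^\pm.$$
The functions $\lambda_i$ are nondecreasing in $m$, by the choice of $\Lambda$. The functions $g^\pm$ are chosen in Lemma 6 below. Assumptions 1 and 2 hold.

On $\mathbb S$,
$$x_{[L]}=1-\frac1n\sum_ia_iy_i-\frac{\epsilon}{L}\big((L-1)u^++u^-\big).$$
We replace $u^\pm$ by the coordinates
$$\xi\equiv(u^++u^-)/n,\qquad\zeta\equiv n(u^+-u^-).$$
Since $z_i=y_i-y_0$, the totals are now described by the variables of (18).

### 7.4 Averaging over the Level

Set $\epsilon=0$, so that the residue $j$ is frozen. Let $p_\theta$ be the stationary law of the level $\ell$. From here on, $O(\cdot)$ refers to $n\to\infty$. It is uniform in $\theta$, and holds in the $C^1$ norm with respect to $(y,\zeta,\xi)$ on our compact neighborhood.

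**Lemma 6** (reading the state from the level). *There are nondecreasing, eventually constant functions $g^\pm$ of $m$, vanishing for $\ell=0$ and bounded uniformly in $n$, such that*
$$p_\theta(g^+-g^-)=n^{-1}V'(\theta)\cdot z+O(n^{-2}).\tag{21}$$

*Proof.* The level generator is that of an $M/M/1$ queue with rates 1 and 2, plus $1/n$ times a bounded operator. This operator is the sum of two parts. One is linear in $y$ and does not involve $\theta$. The other is smooth in $\theta$ and does not involve $y$.

The Neumann series in (25) below, for a single class, gives
$$p_\theta(\ell)=2^{-\ell-1}\big(1+n^{-1}f_\ell(y)+n^{-1}r_\ell(\theta)\big)+O(n^{-2}),\tag{22}$$
where $f_\ell$ is linear and $r_\ell$ is smooth. The expansion also holds after summation against any bounded function of $\ell$.

Balance the probability flow between $\{0,\dots,\ell\}$ and its complement, and collect the terms in $y/n$. This gives
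$$f_{\ell+1}-f_\ell=\sum_iy_i\big(2^{\min(a_i,\ell+1)}-1-a_i\big).$$
Taking another difference,
$$f_{\ell+1}-2f_\ell+f_{\ell-1}=2^\ell\sum_{i:\,a_i>\ell}y_i,\qquad2\le\ell\le h-1.$$

Thus each $y_i$, and so each $z_i$, is a linear combination of $f_1,\dots,f_h$ whose coefficients sum to zero. In other words, there are functions $\beta_i(\ell)$, supported in $\{1,\dots,h\}$, with
$$\sum_\ell2^{-\ell-1}\beta_i(\ell)=0,\qquad\sum_\ell2^{-\ell-1}\beta_i(\ell)f_\ell(y)=z_i.$$

Put $g_1\equiv\sum_{i=1}^dV_i'(\theta)\beta_i(\ell)$. By (22),
$$p_\theta(g_1)=n^{-1}\big(V'(\theta)\cdot z+R(\theta)\big)+O(n^{-2}),$$
where $R$ is smooth and does not depend on $y$ or $n$. Define
$$g\equiv g_1-4n^{-1}R(\theta)1_{\{\ell=1\}}.$$
Then $p_\theta(g)$ equals the right side of (21).

As a function of $m$, $g$ is supported in $1\le\ell\le h$, and its total variation is bounded uniformly in $n$. Let $g^+$ and $g^-$ be its cumulative positive and negative variations. ∎

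### 7.5 Averaging over the Residue

Fix $n$ and apply Lemma 2. The generator $Q^0$ consists of the jumps whose sizes are divisible by $L$. To accommodate the term in $\epsilon$ in $x_{[L]}$, we include $\epsilon u^\pm$ among the parameters $p$.

The residue increases by 1 when a call of size $L-1$ is accepted or a call of size 1 departs. It decreases by 1 in the two opposite cases. The averaged walk on $\mathbb Z/L\mathbb Z$ therefore has rates
$$b_j^+=p_\theta(\lambda^+)+u^-,\qquad b_j^-=p_\theta(\lambda^-)+u^+.$$
Let $w$ be its stationary law. By (20) and Lemma 2, as $\epsilon\to0$ the equations for the totals converge in $C^1$ to
$$\dot y_i=\sum_jw_j\,p_{j/L}(\lambda_i)-y_i,\qquad\dot u^\pm=\sum_jw_j\,p_{j/L}(\lambda^\pm)-u^\pm.\tag{23}$$

**Lemma 7** (the long-cycle limit). *In the coordinates $(z,y_0,\zeta,\xi)$, the system (23) differs from (18) by $O(1/n)$.*

*Proof.* By (21) and (22),
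$$b_j^\pm=n\Delta+O(1),\qquad b^+_j-b^-_j=n^{-1}\big(V'(\theta)\cdot z-\zeta\big)+O(n^{-2}).$$
Since $L=n^2$, it follows that
$$\log(b_j^+/b_j^-)=B'(j/L)/L+O\big(1/(nL)\big).$$

With indices taken modulo $L$, the stationary law is given by
$$w_j\ \propto\ \frac1{b_j^-}\sum_{k=1}^L\ \prod_{i=j}^{j+k-1}\frac{b_i^-}{b_i^+}.$$
Indeed, this formula makes the current $w_jb_j^+-w_{j+1}b^-_{j+1}$ independent of $j$. Each product equals $e^{B(j/L)-B((j+k)/L)}+O(1/n)$. Comparing Riemann sums with (17) gives
$$Lw_j=\psi(j/L)+O(1/n).\tag{24}$$

Equations (21) and (22) also give
$$\begin{aligned}p_\theta(\lambda_i)&=\Lambda(3+\theta)+\phi_i(\theta)+O(1/n),\\ n\,p_\theta(\lambda^+-\lambda^-)&=V'(\theta)\cdot z+O(1/n),\\ n^{-1}p_\theta(\lambda^++\lambda^-)&=1+O(1/n).\end{aligned}$$
Insert these and (24) into (23). Up to $O(1/n)$, we obtain (19) and the last two equations of (18). ∎

### 7.6 Completing the Proof

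By Lemmas 5 and 7 and (P1), the system (23) is good for some large $n$. With that $n$ fixed, (P1) shows that the exact equations for the totals are good for small $\epsilon>0$. All totals are positive on the resulting manifold.

Coordinates on $\mathbb S$ consist of the variables above together with all but one of the $x_r$ of each size. Each added variable satisfies $\dot x_r=\nu_rP_r-x_r$, where $P_r$ is a smooth function of the totals. By (P2), the full field $F$ is good.

Trajectories on its manifold are bounded for all positive and negative times, so every $x_r$ is given there by the integral in (4) and is positive. Thus the manifold lies in $\mathbb S$. ∎

## 8 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* For small $\gamma$, the negative drift gives $Q_pe^{\gamma m}\le-c_2e^{\gamma m}$ outside a finite set, for some $c_2>0$. Together with the reachable state, this implies that $\pi_p$ is unique and belongs to $\mathcal B_\gamma^*$. It also implies that $e^{tQ_p}g\to\pi_p(g)$ exponentially fast in $\mathcal B_\gamma$ [6]. Hence the equation $Q_pf=g-\pi_p(g)$ has a solution in $\mathcal B_\gamma$, unique up to a constant.

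It follows that the operator $W_pf\equiv Q_pf-f(0)\mathbf 1$ is invertible on $\mathcal B_\gamma$, and that $\pi_p(g)=-(W_p^{-1}g)(0)$. Set $T_p\equiv-W_p^{-1}$. Since $W_p$ is affine in $p$, its inverse is analytic near $\mathcal P$. ∎

*Proof of Lemma 2.* We omit $p$. For small $\epsilon$, the same drift inequality holds for $Q^0+\epsilon Q^1$. So a stationary law $\pi$ exists, and every stationary law belongs to $\mathcal B^*_\gamma$.

Define $\mathsf E:\mathcal B_\gamma\to\mathbb R^L$ by $(\mathsf Eg)_j\equiv\pi^j(g)$. Let $\mathsf I:\mathbb R^L\to\mathcal B_\gamma$ regard a vector as a function of the residue. Applying Lemma 1 on each class gives an operator $T$ with $Q^0T=\mathsf I\mathsf E-\mathrm{Id}$.

Let $w\equiv\pi\mathsf I$ be the law of the residue. From $\pi(Q^0+\epsilon Q^1)T=0$ we obtain
$$\pi=w\,\mathsf E\,(\mathrm{Id}-\epsilon Q^1T)^{-1}.\tag{25}$$
Since $Q^0\mathsf I=0$, stationarity also gives $\pi Q^1\mathsf I=0$. Hence
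$$w\,\mathsf E\,(\mathrm{Id}-\epsilon Q^1T)^{-1}Q^1\mathsf I=0,\qquad\sum_jw_j=1.$$

The $L\times L$ matrix in the first equation is analytic in $(p,\epsilon)$. At $\epsilon=0$ it is the irreducible averaged generator. Replace one of its columns by the normalization condition. The resulting linear system is nonsingular at $\epsilon=0$, and so also for small $\epsilon$, uniformly on $\mathcal P$. Thus $w$ is unique and analytic, and (25) completes the proof. ∎

## 9 Conclusions and Further Research

Trunk reservation on a single link can produce sustained oscillation around a unique fixed point, and the stationary distributions then concentrate on the periodic orbits. With enough call types it can produce any smooth dynamics up to a small error. Uniqueness of the fixed point therefore does not justify the fixed-point approximation, and stability must be checked separately.

Several questions remain. We have not given an explicit upper bound on $\epsilon$ in Theorem 2, nor determined whether the periodic orbit is unique. The attractor in Theorem 4 is local and the call sizes there are large, so it would be interesting to know whether sizes 1 and 2 suffice for chaos. It is also natural to seek conditions on the sizes and thresholds that guarantee convergence for all rates.
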